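\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\z}{\mf{z}}
\newcommand{\levi}{\mf{l}}
\newcommand{\nbar}{\bar{\mf{n}}}
\newcommand{\ubar}{\bar{\mf{u}}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Jantzen conjecture for Whittaker modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
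Eberhardt and Romanov proved that the Jantzen filtration of a standard Whittaker module has semisimple layers and is compatible with embeddings. We give a short, elementary deduction of their theorem from the corresponding theorem for Verma modules. The two filtrations are compared by clearing the denominators of a single Whittaker vector, and embeddings are handled by a rank count. The proof applies to every character and every weight, including singular and non-integral ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
In this paper, we simplify the proof of the Jantzen conjecture for Whittaker modules, a theorem of Eberhardt--Romanov \cite{ER}. They gave a geometric proof, which uses mixed twistor $\mathcal D$-modules, and an algebraic proof, which reduces the statement to the case of Verma modules. We make the same reduction by more direct means.

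As in their algebraic proof, the Jantzen conjecture for Verma modules is an input, and we do not reprove it. Beyond textbook material, the only other result we need is Kostant's description of non-degenerate Whittaker modules.

\subsection{A Jantzen conjecture}
Let $\g=\nbar\oplus\h\oplus\n$ be a complex semisimple Lie algebra. To a character $\eta$ of $\n$ and a weight $\lambda\in\h^*$, McDowell \cite{McD} attached a \emph{standard Whittaker module} $M(\lambda,\eta)$. For $\eta=0$ it is the Verma module $M(\lambda)$, and for non-degenerate $\eta$ it is one of the simple modules of Kostant \cite{Kos}. Its composition factors were determined by Mili\v{c}i\'c--Soergel \cite{MS} and Backelin \cite{Bac}.

Brown--Romanov \cite{BR} studied a contravariant pairing between $M(\lambda,\eta)$ and $M(\lambda)$. After deforming $\lambda$ to $\lambda+s\rho$, the order of vanishing of this pairing at $s=0$ defines a descending filtration $J^\bullet M(\lambda,\eta)$ \cite[Def.~2.4.7]{ER}. For $\eta=0$ it is the filtration of Jantzen \cite{Jan}. Call an embedding $\iota\colon M(\mu,\eta)\hookrightarrow M(\lambda,\eta)$ \emph{strict} if there is an integer $d$ with
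\[
\iota^{-1}\bigl(J^iM(\lambda,\eta)\bigr)=J^{i-d}M(\mu,\eta)\quad\text{for all }i\in\Z.
\]

\begin{theorem}[{\cite[Thm.~2.4.8]{ER}}]\label{thm:main}
Let $\eta$ be any character of $\n$, and let $\lambda,\mu\in\h^*$.
\begin{enumerate}[label=(\roman*)]
\item (Hereditary property) Every embedding $M(\mu,\eta)\hookrightarrow M(\lambda,\eta)$ is strict.
\item (Semisimplicity property) Every layer $J^iM(\lambda,\eta)/J^{i+1}M(\lambda,\eta)$ is semisimple.
\end{enumerate}
\end{theorem}

\subsection{The approach}
From \cite{ER} we take the idea of matching the two Jantzen filtrations under Backelin's functor $F$, which picks out generalised Whittaker vectors in a completion. Jantzen filtrations have been carried along other exact functors by Suzuki \cite{Suz} and Xiao \cite{Xiao}.

The algebraic proof in \cite{ER} has three main ingredients. We replace each of them.
\begin{enumerate}
\item The canonical map is constructed there from a classification of contravariant pairings over the deformation ring. Here it is read off from the freeness of a Verma module over $U(\nbar)$.
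\item The central step there is to deform results of Kostant and Backelin and so compute $F$ on certain deformed Verma modules \cite[\S2.5]{ER}. We do not need this computation. We apply the inverse of the Shapovalov form to the Whittaker functional, which is a familiar way to produce Whittaker vectors (see \cite{MWY} for a recent use), and clear denominators. The resulting map is bijective modulo $s$, hence surjective modulo $s^n$, and this is enough to match the filtrations.
\item Embeddings are lifted there to category $\mathcal O$ by the theorem of Arias--Backelin \cite{AB} that $F$ is a quotient functor. We instead look at the leading term of a Whittaker vector, and adapt Verma's proof that embeddings of Verma modules are unique up to a scalar \cite[\S\S4.1--4.2]{Hum}.
\end{enumerate}
We also prove the undeformed properties of $F$ that we use. Finally, different weights can label the same standard module, and we check that they give it the same filtration (see Remark~\ref{rem:label}).

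\subsection{Structure of the paper}\leavevmode

\S\ref{sec:def}--\ref{sec:deformed}: We define the modules and their filtrations, and state the two theorems that we quote.

\S\ref{sec:functor}: We establish the basic properties of $F$.

\S\ref{sec:ss}: We compare the filtrations and deduce the semisimplicity property.

\S\ref{sec:her}: We prove the hereditary property.

\section{Whittaker modules}

\subsection{Definitions}\label{sec:def}
Write $Q$ for the root lattice of $\g$, $\rho$ for the half-sum of the positive roots, and $\tau$ for the transpose antiautomorphism of $U(\g)$, which fixes $\h$ pointwise and exchanges $\n$ with $\nbar$. Dual spaces are made into modules by means of $\tau$.

Fix a character $\eta\colon\n\to\C$, and let $\Pi_\eta$ be the set of simple roots $\alpha$ with $\eta(\g_\alpha)\neq0$. It determines a standard parabolic subalgebra $\mf p=\levi\oplus\mf u$, and $\eta(\mf u)=0$. Let $\z$ be the centre of $\levi$, $W_\eta$ its Weyl group, and $Z(\levi)$ the centre of $U(\levi)$. Put
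\[
\ubar=\tau(\mf u),\qquad \n_\eta=\n\cap\levi,\qquad \nbar_\eta=\nbar\cap\levi,\qquad I=\ker\bigl(\eta\colon U(\n_\eta)\to\C\bigr).
\]
A \emph{Whittaker vector} in a $\g$-module is a vector on which $\n$ acts by $\eta$. For $\levi$-modules we use $\n_\eta$ in place of $\n$.

Let $M(\lambda)$ be the Verma module of highest weight $\lambda-\rho$. Its top $\z$-weight space $M^\levi(\lambda)$ is a Verma module for $\levi$, and as $\levi$-modules
\begin{equation}\label{eq:pbw}
M(\lambda)=U(\ubar)\otimes M^\levi(\lambda).
\end{equation}
The $\z$-weight spaces of $U(\ubar)$ are finite-dimensional. Let $\chi_\lambda$ be the character by which $Z(\levi)$ acts on $M^\levi(\lambda)$. Then $\chi_\lambda=\chi_\mu$ if and only if $\mu\in W_\eta\lambda$.

\begin{definition}\label{def:standard}
The \emph{standard Whittaker module} $M(\lambda,\eta)$ is given by
\[
Y(\lambda,\eta)=U(\levi)\otimes_{Z(\levi)\otimes U(\n_\eta)}\C_{\chi_\lambda,\eta},\qquad
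M(\lambda,\eta)=U(\g)\otimes_{U(\mf p)}Y(\lambda,\eta),
\]
where $\mf u$ acts on $Y(\lambda,\eta)$ by zero.
\end{definition}

Thus $M(\lambda,\eta)$ is freely generated by a Whittaker vector on which $Z(\levi)$ acts by $\chi_\lambda$, and it depends only on the orbit $W_\eta\lambda$.

\begin{theorem}[{Kostant \cite[\S\S3--4]{Kos}; see also \cite{Skr}}]\label{thm:kostant}
The $\levi$-module $Y(\lambda,\eta)$ is simple. If $Z(\levi)$ acts on an $\levi$-module by $\chi_\lambda$, and each vector is killed by a power of $I$, then the module is a direct sum of copies of $Y(\lambda,\eta)$.
\end{theorem}

\subsection{Deformed modules and the Jantzen filtration}\label{sec:deformed}
Let $A=\C[s]_{(s)}$. Let $M_A$ be the Verma module over $A$ of highest weight $\lambda-\rho+s\rho$, with generator $v$. Then $Z(\levi)$ acts on $M_A^\levi=U(\levi)Av$ by a character $\chi_A\colon Z(\levi)\to A$. Replacing $\C_{\chi_\lambda,\eta}$ by $A_{\chi_A,\eta}$ in Definition~\ref{def:standard} gives the deformed standard module $N_A$, and $N_A/sN_A=M(\lambda,\eta)$.

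Put $M_A^*=\Hom_A(M_A,A)$. Since $M_A$ is free over $U(\nbar)\otimes A$ on $v$, there is a unique Whittaker vector $f\in M_A^*$ with $f(v)=1$, namely $f(uv)=\eta(\tau(u))$ for $u\in U(\nbar)$. It vanishes on the second summand of $M_A=M_A^\levi\oplus\ubar M_A$. As $\tau$ fixes $Z(\levi)$ pointwise, $Z(\levi)$ acts on $f$ by $\chi_A$. Sending the generator to $f$ therefore defines a $(\g,A)$-linear map
\[
\psi_\eta\colon N_A\to M_A^*.
\]
It corresponds to the only contravariant pairing $N_A\times M_A\to A$ that takes the value $1$ on the generators.

\begin{definition}
Put $N_A^i=\psi_\eta^{-1}(s^iM_A^*)$ for $i\ge0$, and $N_A^i=N_A$ for $i<0$. The \emph{Jantzen filtration} $J^iM(\lambda,\eta)$ is the image of $N_A^i$ in $M(\lambda,\eta)$.
\end{definition}

In \cite{ER} this submodule is written $M(\lambda,\eta)_{-i}$, and the target of $\psi_\eta$ is the submodule of generalised Whittaker vectors in $M_A^*$. That target gives the same filtration, because $M_A^*$ is torsion-free over $A$.

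For $\eta=0$, the map $\psi_0\colon M_A\to M_A^*$ is the Shapovalov form, and we write $M_A^i$ and $J^iM(\lambda)$ for the filtrations.

\begin{theorem}[{Beilinson--Bernstein \cite{BB}; Xiao \cite[\S4]{Xiao} for singular weights}]\label{thm:verma}
For every $\lambda\in\h^*$, the filtration $J^\bullet M(\lambda)$ is the radical filtration. In particular it is finite and has semisimple layers. Every embedding of Verma modules is strict.
\end{theorem}

Williamson \cite{Wil} has given an algebraic proof of the theorem of Beilinson--Bernstein.

\subsection{Backelin's functor}\label{sec:functor}
Call an $\levi$-module $V$ \emph{admissible} if it is the direct sum of its generalised $\z$-weight spaces $V_\sigma$, and each $V_\sigma$ has a finite composition series whose factors are highest weight modules. This class is closed under subquotients and extensions, and by \eqref{eq:pbw} it contains $M(\lambda)$.

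For admissible $V$, let $\overline V$ be the product of its generalised $\h$-weight spaces, and let $V^\vee$ be the direct sum of their duals. Then $\overline V=(V^\vee)^*$, and $V^\vee$ has the same composition factors as $V$. Define
\begin{equation}\label{eq:F}
F(V)=F_\eta(V)=\bigoplus_{\sigma\in\z^*}\bigl\{x\in\overline{V_\sigma}\bigm| I^kx=0\text{ for }k\gg0\bigr\}\ \subset\ \overline V.
\end{equation}
This is the functor of \cite{Bac}, with finiteness under $\z$ built into the definition. For a submodule $V'\subset V$ we have $F(V')=F(V)\cap\overline{V'}$, so $F$ commutes with finite intersections.

Let $E$ be a finite-dimensional $\levi$-module. Since $\n_\eta$ acts nilpotently on $E$, we have $E\otimes F(V)\subset F(E\otimes V)$. Applying this to $E^*$ and contracting gives the reverse inclusion, so
\begin{equation}\label{eq:tensor}
F(E\otimes V)=E\otimes F(V).
\end{equation}
Taking $E=\g$ shows that $F(V)$ is a $\g$-submodule of $\overline V$ whenever $V$ is a $\g$-module.

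For category $\mathcal O$, the next proposition is due to Backelin \cite[Lem.~3.2, Prop.~6.9]{Bac}. We include a proof along standard lines.

\begin{proposition}\label{prop:F}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functor $F$ is exact on admissible modules.
\item We have $F(M^\levi(\lambda))\cong Y(\lambda,\eta)$. Any nonzero Whittaker vector in this module defines an isomorphism $M(\lambda,\eta)\to F(M(\lambda))$.
\item If $L$ is a simple highest weight $\g$-module, then $F(L)$ is simple or zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $V$ has one generalised $\z$-weight. Then $X=V^\vee$ is finitely generated over $U(\nbar_\eta)$, and $F(V)$ consists of the linear forms on $X$ that vanish on $\tau(I)^kX$ for some $k$. Since $\nbar_\eta$ is nilpotent, the ideal $\tau(I)$ has the Artin--Rees property \cite[\S4.2]{MR}: for each submodule $X'\subset X$ and each $k$, there is an $m$ with $X'\cap\tau(I)^mX\subset\tau(I)^kX'$. Hence every such form on $X'$ extends to such a form on $X$, so $F$ preserves surjections. Left exactness is clear.

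(ii) Write $V=M^\levi(\lambda)$. By Theorem~\ref{thm:kostant}, both $F(V)$ and $F(V^\vee)$ are direct sums of copies of $Y(\lambda,\eta)$. As $V$ is free of rank one over $U(\nbar_\eta)$, the Whittaker vectors in $\overline{V^\vee}=V^*$ form a line. So $F(V^\vee)$ is a single copy. The same is then true of $F(V)$, by (i), because $V$ and $V^\vee$ have the same composition factors. A nonzero Whittaker vector thus defines an isomorphism $Y(\lambda,\eta)\to F(V)$. Finally, \eqref{eq:pbw} and \eqref{eq:tensor} show that multiplication $U(\ubar)\otimes F(V)\to F(M(\lambda))$ is bijective.

(iii) The module $L$ is a quotient of some $M(\lambda)$ and a submodule of $M(\lambda)^\vee$. By (i) and (ii), $F(L)$ is generated by a Whittaker vector $x$. It also embeds in $M(\lambda)^*$, where the Whittaker vectors form a line. Any nonzero submodule of $F(L)$ has a $\z$-weight space of maximal weight. This space is killed by $\mf u$ and contains a nonzero vector killed by $I$. Hence the submodule contains a nonzero Whittaker vector, and so it contains $x$.
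\end{proof}

\section{Proof of the Jantzen conjecture}

\subsection{The semisimplicity property}\label{sec:ss}
The following comparison is the main step. It places no condition on $\lambda$.

\begin{theorem}\label{thm:compare}
For every $\lambda\in\h^*$ there are an isomorphism $\phi\colon M(\lambda,\eta)\to F(M(\lambda))$ and an integer $k\geq0$ such that
\[
\phi\bigl(J^iM(\lambda,\eta)\bigr)=F\bigl(J^{i+k}M(\lambda)\bigr)\quad\text{for all }i\in\Z.
\]
\end{theorem}

\begin{proof}
Let $\overline{M_A}$ be the product of the weight spaces of $M_A$. These are free $A$-modules of finite rank, and $M_A^*$ is the product of their duals. The Shapovalov form extends to a $(\g,A)$-linear map $\psi_0\colon\overline{M_A}\to M_A^*$. Choose $r$ with $J^rM(\lambda)=0$. Then on every weight space, the diagonal entries in the Smith normal form of $\psi_0$ divide $s^r$. So $\psi_0$ is injective and its image contains $s^rM_A^*$.

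Let $k\geq0$ be minimal such that
\[
s^kf=\psi_0(\omega)\quad\text{for some }\omega\in\overline{M_A}.
\]
Then $\omega\notin s\overline{M_A}$. This follows from minimality if $k>0$, and from $f(v)=1$ if $k=0$. As $\psi_0$ is injective and preserves weights, $\omega$ inherits the properties of $f$: it is a Whittaker vector, it is supported on the weights of $M_A^\levi$, and $Z(\levi)$ acts on it by $\chi_A$. It therefore defines a map
\begin{equation}\label{eq:factor}
\phi_A\colon N_A\to\overline{M_A}\qquad\text{with}\qquad\psi_0\circ\phi_A=s^k\psi_\eta.
\end{equation}

For $n\geq1$, the module $M_n=M_A/s^nM_A$ is an iterated extension of copies of $M(\lambda)$, so it is admissible. The image of $\omega$ in $\overline{M_n}$ lies in $F(M_n)$, so $\phi_A$ induces a map $\phi_n\colon N_A\to F(M_n)$. Since $\omega$ is nonzero modulo $s$, Proposition~\ref{prop:F}(ii) shows that $\phi_1$ induces an isomorphism $\phi\colon M(\lambda,\eta)\to F(M(\lambda))$. By exactness, $F(M_n)/sF(M_n)=F(M(\lambda))$. As $s$ is nilpotent on $F(M_n)$, it follows that \emph{every $\phi_n$ is surjective}.

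Now fix $i$ and put $n=i+k$. If $n\leq0$ there is nothing to prove. Otherwise let $K=M_A^n/s^nM_A\subset M_n$. By \eqref{eq:factor}, a vector $x$ lies in $N_A^i$ if and only if $\psi_0(\phi_A(x))\in s^nM_A^*$. This holds if and only if every weight component of $\phi_A(x)$ lies in $M_A^n$. Thus
\[
N_A^i=\phi_n^{-1}\bigl(F(M_n)\cap\overline K\bigr)=\phi_n^{-1}\bigl(F(K)\bigr),
\]
and surjectivity gives $\phi_n(N_A^i)=F(K)$. The projection $M_n\to M(\lambda)$ maps $K$ onto $J^nM(\lambda)$. By exactness, it maps $F(K)$ onto $F(J^nM(\lambda))$. Hence $\phi_1(N_A^i)=F(J^nM(\lambda))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Theorem~\ref{thm:compare} and exactness, each layer of $J^\bullet M(\lambda,\eta)$ is the image under $F$ of a layer of $J^\bullet M(\lambda)$. The latter is semisimple by Theorem~\ref{thm:verma}, so Proposition~\ref{prop:F}(iii) gives the result.
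\end{proof}

\subsection{The hereditary property}\label{sec:her}
We first show that there is at most one embedding to consider.

\begin{lemma}\label{lem:unique}
Any two embeddings $\iota,\iota'\colon M(\mu,\eta)\hookrightarrow M(\lambda,\eta)$ are proportional.
\end{lemma}

\begin{proof}
We recall why every standard module is free of rank $|W_\eta|$ over $U(\nbar)$. Let $B\subset S(\h)$ be the span of a homogeneous basis of $S(\h)$ over $S(\h)^{W_\eta}$, so that $\dim B=|W_\eta|$. Consider the multiplication map
\[
U(\nbar_\eta)\otimes B\otimes Z(\levi)\otimes U(\n_\eta)\to U(\levi).
\]
Its associated graded is a map of free graded $S(\nbar_\eta\oplus\n_\eta)$-modules. Modulo the augmentation ideal it becomes $B\otimes S(\levi)^\levi\to S(\h)$, which is bijective by Chevalley's restriction theorem. So the multiplication map is bijective, and $M(\lambda,\eta)\cong U(\nbar)\otimes B$.

The module $M(\mu)$ contains a simple Verma module \cite[Thm.~4.2]{Hum}. By Proposition~\ref{prop:F}, $M(\mu,\eta)$ therefore contains a simple standard module $X$. Over the Noetherian domain $U(\nbar)$, both $\iota(X)$ and $\iota'(X)$ have full rank in $M(\lambda,\eta)$. Hence they meet nontrivially, and so they coincide. By Schur's lemma, $\iota-c\iota'$ vanishes on $X$ for some $c\in\C$. It then defines a map from the torsion $U(\nbar)$-module $M(\mu,\eta)/X$ to a free one, so it is zero.
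\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that there is an embedding $\iota\colon M(\mu,\eta)\hookrightarrow M(\lambda,\eta)$. By Lemma~\ref{lem:unique}, it suffices to construct one that is strict. Composites of strict embeddings are strict, so the following three steps complete the proof.

\smallskip
\noindent\textbf{Step 1.} \emph{Any inclusion $M(\nu)\subset M(\kappa)$ induces a strict embedding $M(\nu,\eta)\hookrightarrow M(\kappa,\eta)$.}

By Theorem~\ref{thm:verma}, there is a $d$ with $M(\nu)\cap J^iM(\kappa)=J^{i-d}M(\nu)$ for all $i$. Apply $F$, which commutes with intersections, and use Theorem~\ref{thm:compare}.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $M(\nu)\subset M(\lambda)$ for some $\nu\in W_\eta\mu$.}

Let $x\in\overline{M(\lambda)}$ be the image of the generator of $M(\mu,\eta)$ under $\phi\circ\iota$. Choose a nonzero weight component $x_0$ of $x$ whose weight $\nu-\rho$ is maximal. Comparing components in the equations $ex=\eta(e)x$, for $e\in\n$, gives $\n x_0=0$. So $x_0$ generates a copy of $M(\nu)$. Since $Z(\levi)$ preserves weights, it acts on $x_0$ by $\chi_\mu$. Thus $\chi_\nu=\chi_\mu$.

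\smallskip
\noindent\textbf{Step 3.} \emph{For $\nu\in W_\eta\mu$ there is a strict isomorphism $M(\mu,\eta)\to M(\nu,\eta)$.}

We may assume that $\nu=s_\alpha\mu$ with $\alpha\in\Pi_\eta$. If $\alpha^\vee(\mu)\in\Z$, then one of $M(\mu)$ and $M(\nu)$ contains the other \cite[Prop.~1.4]{Hum}. Step~1 gives a strict embedding between two isomorphic standard modules. It is an isomorphism by Lemma~\ref{lem:unique}, and its inverse is also strict.

Suppose that $\alpha^\vee(\mu)\notin\Z$. Let $\zeta$ be the character of $\n$ that agrees with $\eta$ on $\g_\alpha$ and vanishes on the other root spaces. Its Levi subalgebra is $\mf m=\g_{-\alpha}\oplus\h\oplus\g_\alpha$. The weights of $M(\mu)$ are non-integral on $\alpha^\vee$, so $\mf{sl}_2$-theory and Proposition~\ref{prop:F}(ii) give decompositions of $\mf m$-modules
\[
M(\mu)=\bigoplus_{\kappa\in\mu+Q}E_\kappa\otimes M^{\mf m}(\kappa),\qquad
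F_\zeta(M(\mu))=\bigoplus_{\kappa\in\mu+Q}E_\kappa\otimes Y(\kappa,\zeta),
\]
with finite-dimensional multiplicity spaces $E_\kappa$. The modules $M^{\mf m}(\kappa)$ are simple and pairwise non-isomorphic. So are the modules $Y(\kappa,\zeta)$, because $\kappa-s_\alpha\kappa\notin Q$. Hence $F_\zeta$ is a bijection between the $\mf m$-submodules of the two sides. Its inverse takes the span of all weight components.

Both operations preserve inclusions and take $\g$-submodules to $\g$-submodules. Theorem~\ref{thm:verma} now shows that $F_\zeta(J^\bullet M(\mu))$ is the radical filtration of $F_\zeta(M(\mu))$. The same holds for $\nu$. Since $M(\mu,\zeta)=M(\nu,\zeta)$, we obtain an isomorphism $F_\zeta(M(\mu))\to F_\zeta(M(\nu))$ that carries $F_\zeta(J^iM(\mu))$ onto $F_\zeta(J^iM(\nu))$ for all $i$.

It remains to note that, for a submodule $V$ of a Verma module, $F_\eta(V)$ can be recovered functorially from the $\g$-module $F_\zeta(V)$. Let $P\subset\overline V$ be the product of the weight spaces of $F_\zeta(V)$ for $\ker\alpha\subset\h$. As $\g_\alpha$ commutes with $\ker\alpha$, we have $F_\eta(V)\subset P$. By \eqref{eq:F}, $F_\eta(V)$ consists of those vectors in $P$ that have finitely many nonzero $\z$-components and are killed by a power of $I$. The isomorphism above thus induces an isomorphism $F_\eta(M(\mu))\to F_\eta(M(\nu))$ that carries $F_\eta(J^iM(\mu))$ onto $F_\eta(J^iM(\nu))$. It is strict by Theorem~\ref{thm:compare}.
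\end{proof}

\begin{remark}\label{rem:label}
Step~3 says that the Jantzen filtration does not depend on which weight in $W_\eta\lambda$ labels the module. In \cite[\S\S2.3, 2.6]{ER}, one passes between such weights by identifying the deformed modules. With the deformation direction fixed to be $\rho$, these modules need not be isomorphic over $A$. For example, let $\g=\mf{sl}_2$ and $\eta\neq0$. A suitably normalised Casimir element acts by $(\lambda+s)^2$ on the module labelled by $\lambda$, and by $(\lambda-s)^2$ on the module labelled by $-\lambda$. This is why we prove Theorem~\ref{thm:compare} for all $\lambda$, allowing the shift $k$, and why we include Step~3.
\end{remark}

\end{document}
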